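\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{times}
\newcommand{\E}{{\bf E}}
\newcommand{\Prob}{{\bf P}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cI}{{\cal I}}
\newcommand{\minb}{{\rm min}^{\beta}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\done}{\hfill$\diamond$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{{\LARGE\sf Rigid vs.~Rough Interfaces in Spin Glasses}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Newman and Stein proposed the density and energy of interfaces as global
variables for spin glasses. Their criterion for multiplicity of states
applies to coupling-independent boundary conditions, and they left open
whether coupling-dependent ones can produce interface states like those of
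a ferromagnet. We study this question for the Gaussian Edwards-Anderson
model in every dimension $d\ge2$. At any positive temperature, we bound the
surface tension of coupling-dependent boundary conditions of Dobrushin type
by a constant times the square root of the gap between the self edge overlap
and the mean edge overlap. When this gap vanishes, as it does in the
droplet, KM/PY and chaotic pairs pictures, such boundary conditions leave
the local statistics of the bond energies unchanged along every hyperplane.
At zero temperature we treat all boundary conditions at once: if the
metastate is a single pair, then almost surely the interface between any two
ground states has zero density in every slab. Rigid domain walls can
therefore exist only if incongruent ground states do.
\end{abstract}

{\bf KEY WORDS:\/} spin glass; Edwards-Anderson model; edge overlap;
metastates; regional congruence; Dobrushin boundary conditions; surface
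tension; roughening

\section{Global variables and coupling-dependent boundary conditions}
\label{sec:intro}

A variable that averages over a whole sample is blind to anything that
occupies a vanishing fraction of it. A single domain wall is such an object,
and in a ferromagnet a single wall is enough to make a new thermodynamic
state. So one would not expect a global variable to decide whether states of
this kind exist. In this paper we show that, in a spin glass, a global
variable can rule them out.

Newman and Stein~\cite{NS05} argued that the useful global variables for a
spin glass are the density and the energy of interfaces. Their principal
support was that the edge overlap, which measures the density, tells whether
the metastate contains one pair of states or many. They also marked the
limit of this criterion. It concerns boundary conditions (b.c.'s) chosen
without reference to the couplings. Other b.c.'s might create states
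separated by a wall of zero density, as in a ferromagnet below its
roughening temperature.

States separated by a zero-density interface were called {\it regionally
congruent\/} by Huse and Fisher~\cite{HF87}; see also~\cite{FH87,vE90}.
Those separated by a positive-density interface are {\it incongruent\/}. It
is known that regionally congruent ground states cannot come from
coupling-independent b.c.'s, or from any translation-covariant
construction~\cite{NS01}. It is also known that switching between
gauge-related, coupling-independent b.c.'s on a cube of side $L$ changes the
free energy by $O(L^{(d-1)/2})$~\cite{NS92}. Neither argument applies to a
b.c.\ that is adapted to the couplings and singles out a plane, and the
review~\cite{St14} leaves that case open. Recent work on ground state
stability~\cite{NS26} again concerns translation-covariant metastates. Less
is known about the set of {\it all\/} ground states; one result is that in
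the half-plane it has two or infinitely many elements~\cite{AD14}.

We prove an inequality between the two global variables of~\cite{NS05} that
holds for coupling-dependent b.c.'s. We then use it to exclude rigid walls.
The idea is to measure how much {\it information\/} a b.c.\ carries about the
couplings on a distant surface. If that is less than of the order of the
area, a wall can be hidden in those couplings at negligible cost.

Several of our tools are borrowed. Gaussian disorder conditioned on a
sampled spin configuration is strongly log-concave; this has been used
recently for other purposes, see~\cite{ALMP26,BM26} and references there.
Mutual information was applied to metastates by Read~\cite{Read}. Its use to
bound the bias of a data-dependent choice is due to Russo and
Zou~\cite{RZ16}. The results here are, to our knowledge, the first to
restrict coupling-dependent interface states of this model in arbitrary
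dimension. They do not exclude every kind of regional congruence, as we
explain in Sec.~\ref{sec:open}.

\section{Interfaces in Ferromagnets}
\label{sec:ferro}

Fix $d\ge2$ and an inverse temperature $\beta\in(0,\infty]$. The letter $C$
denotes constants that depend only on $d$. Let
$\Lambda_L=\{-L,\dots,L\}^d$, with boundary
$D_L=\Lambda_L\setminus\Lambda_{L-1}$. Let $E_L$ and $B_L$ be the sets of
nearest-neighbor edges with both ends in $\Lambda_L$ and in $D_L$,
respectively. The graph $(D_L,B_L)$ is connected, and $|B_L|$ is of order
$L^{d-1}$. We write $\sigma_U=\prod_{x\in U}\sigma_x$ for a finite set $U$,
in particular for an edge. The Hamiltonian is
\begin{equation}
\cH_L(\sigma)=-\sum_{e\in E_L}J_e\sigma_e\,.
\end{equation}

To treat all temperatures together, put
$\minb\Phi=-\beta^{-1}\log\sum e^{-\beta\Phi}$ for a function $\Phi$ on a
finite set, and ${\rm min}^\infty\Phi=\min\Phi$. The free energy with b.c.\
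$\zeta\in\{\pm1\}^{D_L}$ is
\begin{equation}
F_L(\zeta)=\minb\{\cH_L(\sigma):\ \sigma=\zeta\mbox{ on }D_L\}\,,
\end{equation}
and $\av{\cdot}_\zeta$ is the corresponding Gibbs average. At $\beta=\infty$
it is evaluation at the minimizer.

Consider first the ferromagnet, $J_e\equiv1$, at zero temperature. Multiply
the plus b.c.\ by ${\rm sgn}(x_d-\frac12)$. This has a global effect: the
energy rises by $2(2L+1)^{d-1}$, so the surface tension is positive. It also
has a local effect: the bonds crossing one hyperplane become unsatisfied, so
the wall is rigid. Both effects survive at low temperature when
$d\ge3$~\cite{Dob72}. They survive weak ferromagnetic disorder at zero
temperature when $d\ge4$~\cite{BGP23}. In all these cases periodic b.c.'s
give a single pair of states, and nothing in the edge overlap hints at the
additional ones.

\section{Metastates and Twisted Boundary Conditions}
\label{sec:meta}

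From now on the $J_e$ are independent standard Gaussians, which defines the
Edwards-Anderson model~\cite{EA75}. For $g\in\{\pm1\}^{\Z^d}$ let $J^g$ be
the gauge transform, $J^g_e=g_eJ_e$. Every fixed b.c.\ is now
gauge-equivalent to the plus one. To imitate Dobrushin's construction, one
must therefore multiply a sample from an equilibrium state by
${\rm sgn}(x_d-\frac12)$. We take that sample from a periodic b.c.\
metastate~\cite{AW90,NS96}, which we recall in a form close to the
excitation metastate of~\cite{NS00}.

Put periodic b.c.'s on $\Lambda_N$. For $L<N$, fix the spins on $D_L$ to be
$\zeta$, and take $\minb$ of the energy of the edges not in $E_L$ over the
spins outside $\Lambda_L$. Subtract the value at $\zeta\equiv1$, and call
the result $K_L^N(\zeta)$. Its absolute value is at most twice the sum of
$|J_e|$ over the edges leaving $\Lambda_L$. Hence $(J,(K^N_L)_L)$ converges
in law along a subsequence of $N$. Fix any limit $(J,K)$. It inherits two
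properties.
\begin{itemize}
\item[(K1)] $K_L$ is an even function, independent of $(J_e)_{e\in E_L}$.
\item[(K2)] For $L<L'$, taking $\minb$ of $\cH_{L'}+K_{L'}$ over the spins
outside $\Lambda_L$ gives $\cH_L+K_L$, up to an additive constant.
\end{itemize}

Let $\Gamma$ be the Gibbs state whose marginal on each $\Lambda_L$ is
proportional to $e^{-\beta(\cH_L+K_L)}$. At $\beta=\infty$ the marginal is
uniform on the minimizers, which by (K1) almost surely form one flip-related
pair. The law of $\Gamma$ given $J$ is the metastate, and every periodic
b.c.\ metastate arises in this way. Throughout, $\sigma$ is a sample from
$\Gamma$, $\eta=\eta_L$ is its restriction to $D_L$, and $\E$ averages over
all randomness. Given $(J,K)$, the law of $\eta$ is proportional to
$e^{-\beta\cE_L}$, where
\begin{equation}
\cE_L=F_L+K_L\,.
\end{equation}

At $\beta=\infty$ one can also minimize $\cH_L+K_L$ subject to
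$\sigma_e=+1$, or to $\sigma_e=-1$. By (K2) this defines two pairs of
configurations on $\Z^d$. The edges on which their bond variables differ
form the {\it critical droplet boundary\/} of $e$~\cite{NS00}. Inside
$\Lambda_L$, all these objects are almost surely continuous functions of
$K_L$ and the couplings in $E_L$. Their joint law with $J$ is thus a limit
of torus laws, and is invariant under all lattice symmetries. Likewise
$(J^g,g\sigma)$ has the same law as $(J,\sigma)$.

\medskip\noindent
{\it The overlap gap.\/} For $\beta<\infty$ let $\av{\sigma_e}_\alpha$ be the
conditional expectation of $\sigma_e$ under $\Gamma$ given the tail
$\sigma$-field. It is the thermal average in a pure state $\alpha$ drawn
from $\Gamma$. Define
\begin{equation}
\label{eq:gap}
\Delta=\beta^2\Bigl(\E\av{\sigma_e}_\alpha^2-\E\av{\sigma_e}_\Gamma^2\Bigr)\,.
\end{equation}
The first term is the mean edge overlap of a pure state with itself. The
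second is the mean edge overlap of two replicas drawn from the same
$\Gamma$. For $\beta=\infty$, with $S$ denoting Shannon entropy, define
\begin{equation}
\label{eq:gap0}
\Delta=\min\bigl\{S(\sigma_e\,|\,J),\
\Prob(\mbox{the critical droplet boundary of $e$ is infinite})\bigr\}\,.
\end{equation}
We say that the metastate is a {\it single pair\/} if $\Gamma$ is a function
of $J$ and is the symmetric mixture of one pure (or ground) state and its
flip. The two are allowed to coincide. In that case $\Delta=0$.

\medskip\noindent
{\it Twists.\/} A b.c.\ will now mean any random $\zeta\in\{\pm1\}^{D_L}$
defined on the same probability space as $(J,K,\sigma)$. It may depend on
all of these in any way. Let
\begin{equation}
n(\zeta)=\E\,\#\{e\in B_L:\ \zeta_e\ne\eta_e\}\,.
\end{equation}
A sequence of b.c.'s $\zeta_L$, along any sequence of sizes $L\to\infty$, is
a {\it twist\/} if $n(\zeta_L)=o(L^{d-1})$. The Dobrushin choice
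$\zeta_x=\sigma_x\,{\rm sgn}(x_d-\frac12)$ has $n=O(L^{d-2})$. One may also
tilt or bend the equator, or move it to wherever the couplings seem most
favorable.

\medskip\noindent
{\it Local observables.\/} Let $w=J^\sigma$, so that $-w_e=-J_e\sigma_e$ is
the energy of the bond $e$. A {\it local observable\/} is a bounded
Lipschitz function $f$ of finitely many of the $w_e$. We write $f_x$ for its
translate by $x$, and $\bar f=\E f(w)$ for its metastate average.

\medskip\noindent
{\it Thin families.\/} A sequence of families $\cA_L$ of subsets of
$\Lambda_L$ is {\it thin\/} if
\begin{equation}
\max_{A\in\cA_L}|A|=O(L^{d-1})\,,\qquad \log|\cA_L|=o(L^{d-1})\,.
\end{equation}
A {\it $t$-slab\/} is the set of points within distance $t$ of some affine
hyperplane. For fixed $t$, the intersections of all $t$-slabs with
$\Lambda_L$ form a thin family, because half-spaces cut out only
polynomially many subsets of $\Lambda_L$.

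\section{Can a Spin Glass Have Interface States?}
\label{sec:results}

Our first theorem addresses both of the effects seen in the ferromagnet.

\begin{theorem}
\label{thm:twist}
Let $d\ge2$ and $\beta\in(0,\infty]$, and let $(\zeta_L)$ be a twist. Then
\begin{equation}
\label{eq:tension}
\limsup_{L\to\infty}L^{1-d}\,\E\,|F_L(\zeta_L)-F_L(\eta_L)|\le C\sqrt{\Delta}\,.
\end{equation}
Let $(\cA_L)$ be thin, with the distance from $\bigcup_{A\in\cA_L}A$ to
$D_L$ tending to infinity. If $\Delta=0$, then for every local observable
$f$,
\begin{equation}
\label{eq:local}
\E\max_{A\in\cA_L}\Bigl|\sum_{x\in A}\bigl(\av{f_x}_{\zeta_L}-\bar f\,\bigr)\Bigr|
=o(L^{d-1})\,.
\end{equation}
If the metastate is a single pair, then for every finite $U$ of even size,
\begin{equation}
\label{eq:corr}
\E\max_{A\in\cA_L}\sum_{x\in A}
\bigl|\av{\sigma_{U+x}}_{\zeta_L}-\av{\sigma_{U+x}}_\Gamma\bigr|=o(L^{d-1})\,.
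\end{equation}
\end{theorem}

A Dobrushin state is regionally congruent to the bulk phase, and it keeps
the translation symmetry along its wall. The next theorem treats
infinite-volume states with these two properties, however they were
constructed.

\begin{theorem}
\label{thm:states}
Let $d\ge2$ and $\beta\in(0,\infty]$. Let $\sigma'$ be a random
configuration whose law given $J$ is a Gibbs state (at $\beta=\infty$, is
carried by ground states). Assume that
\begin{itemize}
\item[{\rm(i)}] $\sigma'$ can be coupled with $\sigma$, given $J$, so that
$\sum_{e\in E_L}\Prob(\sigma'_e\ne\sigma_e)=o(L^d)$;
\item[{\rm(ii)}] the law of $(J,\sigma')$ is invariant under a subgroup $G$
of $\Z^d$ of rank $d-1$.
\end{itemize}
If $\Delta=0$, then $J^{\sigma'}$ has the same law as $J^\sigma$. If the
metastate is a single pair, then $\E[\sigma'_U\,|\,J]=\av{\sigma_U}_\Gamma$
almost surely, for every finite $U$ of even size.
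\end{theorem}

At zero temperature, for a single pair, every assumption on the competing
states can be dropped. Let $\cI(\sigma',\sigma'')$ be the interface between
two configurations, recorded as the set of sites $x$ such that
$\sigma'_e\ne\sigma''_e$ for one of the $d$ edges $e=\{x,x+{\bf e}_i\}$. For
$\xi\in\{\pm1\}^{D_{3L}}$ let $\sigma^\xi$ be the ground state in
$\Lambda_{3L}$ with b.c.\ $\xi$.

Tile $\Z^d$ by the cubes $Q_z=(2\ell+1)z+\Lambda_\ell$, and call $Q_z$ and
$Q_{z'}$ adjacent if $|z-z'|_\infty=1$. Given $t\ge1$ and $\epsilon>0$, call
$Q_z$ {\it faceted\/} if
$|\cI(\sigma',\sigma'')\cap\Sigma\cap Q_z|>\epsilon\ell^{d-1}$ for some
$t$-slab $\Sigma$ and some infinite-volume ground states $\sigma',\sigma''$.

\begin{theorem}
\label{thm:ground}
Let $d\ge2$ and $\beta=\infty$, and suppose that the metastate is a single
pair.
\begin{itemize}
\item[{\rm(a)}] For every thin $(\cA_L)$,
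\[
\E\,\max_{\xi,\xi'}\,\max_{A\in\cA_L}|\cI(\sigma^\xi,\sigma^{\xi'})\cap A|=o(L^{d-1})\,.
\]
\item[{\rm(b)}] Fix $t$ and $\epsilon$, and let $\ell$ be large enough. For
every $\nu\ge1$, the probability that some connected set of $\nu$ cubes
containing $Q_0$ has at least $\epsilon\nu$ faceted cubes is at most
$e^{-\nu}$.
\item[{\rm(c)}] Almost surely, for every $t$,
\[
\lim_{L\to\infty}L^{1-d}\sup_{\sigma',\sigma''}\ \sup_\Sigma\
|\cI(\sigma',\sigma'')\cap\Sigma\cap\Lambda_L|=0\,,
\]
where the suprema run over all infinite-volume ground states and all
$t$-slabs.
\end{itemize}
\end{theorem}

Before giving the proofs, we list what these statements add to the picture
in~\cite{NS05}.

\medskip
1) {\it The two global variables constrain each other.\/}
Inequality~(\ref{eq:tension}) holds with no assumption on the
low-temperature phase. At positive temperature, a twist with positive
surface tension would prove that $\Gamma$ mixes incongruent pure states with
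positive probability.

2) {\it Three of the four scenarios are covered at positive temperature.\/}
In the scaling-droplet, KM/PY~\cite{KM00,PY00} and chaotic pairs pictures
compared in~\cite{NS05}, each $\Gamma$ consists of one flip-related pair. So
$\Delta=0$, and the bond energies of a state as in
Theorem~\ref{thm:states} have a fully translation-invariant law. Of the four
pictures, only replica symmetry breaking has $\Delta>0$.

3) {\it At zero temperature the edge overlap criterion extends to rigid
walls under all b.c.'s.\/} By translation invariance, the metastate is a
single pair exactly when two independent draws from it have edge overlap
one. Otherwise it contains incongruent ground states~\cite{NS01}. Thus a
wall with positive upper density in even one slab, of any orientation,
implies incongruence. The ferromagnet shows that nothing of the sort holds
for general couplings.

\section{What Does a Twist Cost?}
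\label{sec:cost}

We write $R(Q|P)$ for relative entropy, $I$ for mutual information,
$h(p)=-p\log p-(1-p)\log(1-p)$, and $\gamma$ for standard Gaussian measure.
Three standard facts will be needed. The first is the Gaussian logarithmic
Sobolev inequality~\cite{Gross}: for smooth positive $p$,
\begin{equation}
\label{eq:lsi}
\int p\log\frac{p}{\int p\,d\gamma}\,d\gamma\le\frac12\int p\,|\nabla\log p|^2\,d\gamma\,.
\end{equation}
The second concerns a probability measure $\lambda$ proportional to
$e^{-V}d\gamma$, where $V$ is convex and may equal $+\infty$ outside a convex
set. For every $\Phi$ with Euclidean Lipschitz constant $s$, and every real
$\theta$, one has~\cite{BL00}
\begin{equation}
\label{eq:conc}
\int e^{\theta(\Phi-\int\Phi\,d\lambda)}\,d\lambda\le e^{\theta^2s^2/2}\,.
\end{equation}
Third, if $\E_Pe^{\theta X_j}\le e^{\theta^2s^2/2}$ for all real $\theta$ and
$j=1,\dots,q$, then for every probability measure $Q$,
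\begin{equation}
\label{eq:ent}
\E_Q\max_j|X_j|\le s\sqrt{2\bigl(R(Q|P)+\log2q\bigr)}\,.
\end{equation}
To see this, apply $\E_QY\le R(Q|P)+\log\E_Pe^Y$ to $Y=\theta\max_j|X_j|$ and
optimize over $\theta>0$.

For a b.c.\ $\zeta$ let $g=\zeta\eta\in\{\pm1\}^{D_L}$. Since $D_L$ is
connected, $g$ is determined by one sign and $(g_e)_{e\in B_L}$.
Subadditivity of entropy and concavity of $h$ give
\begin{equation}
\label{eq:Sg}
S(g)\le\log2+|B_L|\,h\bigl(n(\zeta)/|B_L|\bigr)\,.
\end{equation}
For a twist this is $o(L^{d-1})$.

\begin{proposition}
\label{prop:cost}
There are numbers $\Delta_r$, tending to $\Delta$ as $r\to\infty$, with the
following property. Let $r\ge2$ and $L\ge4r$, let $\zeta$ be any b.c.\ on
$D_L$, and let $\Psi$ be $F_L$ or $\cE_L$. Then
\begin{equation}
\label{eq:cost}
\frac{\E|\Psi(\zeta)-\Psi(\eta)|}{L^{d-1}}\le
C\Bigl(\Delta_r+\frac{1+S(g)}{L^{d-1}}\Bigr)^{1/2}
+C\Bigl(\frac{r^2n(\zeta)}{L^{d-1}}+\frac{r^3}{L}\Bigr)^{1/2}.
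\end{equation}
\end{proposition}

\noindent{\bf Proof.} {\it Step 1: moving the twist into the couplings.\/}
To the face $x_i=\pm L$ of $\Lambda_L$ attach the prism
\[
\{x:\ |x_i\mp L|\le r,\quad |x_j|\le L-r-2\mbox{ for }j\ne i\}\,.
\]
The $2d$ prisms are disjoint. Extend $g$ to $\Z^d$ as follows. On each prism
make it constant in the direction normal to the face. Outside $D_L$ and the
prisms set $g=1$.

Let $M$ be the deterministic set of edges that leave a prism in its normal
direction. Then $|M|\le CL^{d-1}$, and both ends of each edge of $M$ are at
sup-distance at least $r$ from $D_L$. Let $W=\{e\notin M:g_e=-1\}$. An edge
of $W$ is of one of two kinds. It may lie in a prism and project onto an
edge $e'\in B_L$ with $g_{e'}=-1$. Otherwise it leaves a prism sideways or
touches a site of $D_L$ outside the prisms. In the latter cases it has an
end in $\Lambda_{L+r}$ with two coordinates of absolute value at least
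$L-r-2$. Hence
\[
\E|W|\le(2r+1)\,n(\zeta)+Cr^2L^{d-2}\,.
\]
Moreover $W$ lies in a deterministic set of at most $CrL^{d-1}$ edges. By
the Cauchy-Schwarz inequality,
\begin{equation}
\label{eq:W}
\E\sum_{e\in W}|J_e|\le\bigl(CrL^{d-1}\,\E|W|\bigr)^{1/2}\,.
\end{equation}

Put $L'=L+r+1$. Only differences of $\Psi$ matter, so by (K2) we may replace
$\cE_L(\zeta)$ by
$\minb\{\cH_{L'}+K_{L'}:\ \sigma=\zeta\mbox{ on }D_L\}$.
For either choice of $\Psi$, hold $K_{L'}$ fixed and regard $\Psi(\zeta;J)$
as a function of the couplings in $E_{L'}$. It is 1-Lipschitz in each of
them. Because $g=1$ on $D_{L'}$, the substitution $\sigma\to g\sigma$ gives
$\Psi(\zeta;J)=\Psi(\eta;J^g)$. Let $\tilde J$ equal $J^g$ on $M$ and $J$
elsewhere. Then
\begin{equation}
\label{eq:split}
|\Psi(\zeta;J)-\Psi(\eta;J)|\le|X|+2\sum_{e\in W}|J_e|\,,\qquad
X=\Psi(\eta;\tilde J)-\Psi(\eta;J)\,.
\end{equation}

\medskip\noindent
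{\it Step 2: what the boundary knows about $M$.\/} Let $\cG$ consist of
$K_{L'}$ and the couplings in $E_{L'}\setminus M$. By (K1), $J_M$ is a
standard Gaussian vector independent of $\cG$. We claim that
\begin{equation}
\label{eq:info}
I(\eta;J_M\,|\,\cG)\le C\,(\Delta_rL^{d-1}+1)\,.
\end{equation}
In the definitions of $\Delta_r$ below, $x$ is an end of an edge $e$. By
lattice symmetry the choice of $e$ and $x$ is immaterial.

Suppose first that $\beta<\infty$, and set
\[
\Delta_r=\beta^2\,\E\Bigl[\bigl(\Gamma(\sigma_e\,|\,\mbox{spins outside }x+\Lambda_{r-1})
-\av{\sigma_e}_\Gamma\bigr)^2\Bigr]\,.
\]
This tends to $\Delta$ by backward martingale convergence. For
$\omega\in\{\pm1\}^{D_L}$, the probability $p_\omega=\Gamma(\eta=\omega)$ is
a function of $(\cG,J_M)$, and for $e\in M$,
\[
\frac{\partial\log p_\omega}{\partial J_e}
=\beta\bigl(\Gamma(\sigma_e\,|\,\eta=\omega)-\av{\sigma_e}_\Gamma\bigr)\,.
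\]
Apply~(\ref{eq:lsi}) to each $p_\omega$, sum over $\omega$, and average over
$\cG$. The result is
\[
I(\eta;J_M\,|\,\cG)\le\frac{\beta^2}{2}\sum_{e\in M}
\E\Bigl[\bigl(\Gamma(\sigma_e\,|\,\eta)-\av{\sigma_e}_\Gamma\bigr)^2\Bigr]
\le\frac12|M|\,\Delta_r\,.
\]
The last step uses Jensen's inequality and the fact that $x+\Lambda_{r-1}$
misses $D_L$ when $x$ is an end of an edge of $M$.

Now suppose that $\beta=\infty$. Let $s_r$ be the conditional entropy of
$\sigma_e$ given the couplings in $x+E_{r-1}$. Let $p_r$ be the probability
that the critical droplet boundary of $e$ is not contained in $x+E_{r-1}$.
These converge to the two entries in~(\ref{eq:gap0}), and we set
$\Delta_r=\min\{s_r,p_r\}$. With $Y=(\sigma_e)_{e\in B_L}$ we have
$I(\eta;J_M|\cG)\le\log2+I(Y;J_M|\cG)$. We bound the last term in two ways.

For $x\in D_L$ the couplings in $x+E_{r-1}$ are part of $\cG$. Therefore
\[
I(Y;J_M\,|\,\cG)\le\sum_{e\in B_L}S(\sigma_e\,|\,\cG)\le|B_L|\,s_r\,.
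\]
Alternatively, the chain rule and the independence of the couplings give
\[
I(Y;J_M\,|\,\cG)\le\sum_{e\in M}I(Y;J_e\,|\,\cG,J_{M\setminus\{e\}})\,.
\]
The data $(\cG,J_{M\setminus\{e\}})$ determine, inside $\Lambda_{L'}$, the
minimizers subject to $\sigma_e=+1$ and to $\sigma_e=-1$. So given these
data $Y$ has at most two possible values. It has only one unless the
critical droplet boundary of $e$ meets $B_L$. The sum is thus at most
$|M|\,p_r\log2$. This proves~(\ref{eq:info}).

\medskip\noindent
{\it Step 3: comparison with independent couplings.\/} Let $Q$ be the joint
law of $J_M$ and $(\eta,g,\cG)$, and let $P$ be the product of these two
marginals. Then
\[
R(Q|P)=I(\eta,g;J_M\,|\,\cG)\le I(\eta;J_M\,|\,\cG)+S(g)\,.
\]
For fixed $(\eta,g,\cG)$, the variable $X$ is a $2|M|^{1/2}$-Lipschitz
function of $J_M$. Its Gaussian mean is zero, since fixed sign changes
preserve $\gamma$. By~(\ref{eq:conc}), (\ref{eq:ent}) and~(\ref{eq:info}),
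\[
\E|X|\le CL^{(d-1)/2}\bigl(\Delta_rL^{d-1}+1+S(g)\bigr)^{1/2}\,.
\]
Together with~(\ref{eq:W}) and~(\ref{eq:split}), this gives~(\ref{eq:cost}).
\done

\section{From Global to Local Variables}
\label{sec:local}

Vanishing surface tension does not by itself prevent a wall from being
rigid. We now show that in this model a change in the local statistics along
a surface must be paid for in free energy or entropy. For a b.c.\ $\zeta$ on
$D_L$, put $\tau=\E|\cE_L(\zeta)-\cE_L(\eta)|$ and
\begin{equation}
\label{eq:Theta}
\Theta(\zeta)=
\begin{cases}
\beta\tau+S(g)\,,&\beta<\infty\,,\\
\log2+2\sqrt{|B_L|\,\tau}\,,&\beta=\infty\,.
\end{cases}
\end{equation}
Note that $\Theta(\eta)\le\Theta(\zeta)$.

\begin{proposition}
\label{prop:local}
Let $f$ be a local observable depending on the edges in $E_k$. There is a
constant $c_f$ such that, for every $L>k$, every b.c.\ $\zeta$ on $D_L$, and
every family $\cA$ of subsets of $\Lambda_{L-k}$ of size at most $a$,
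\begin{equation}
\label{eq:prop2}
\E\max_{A\in\cA}\Bigl|\sum_{x\in A}\bigl(\av{f_x}_\zeta-\bar f\,\bigr)\Bigr|
\le c_f\sqrt{a\bigl(\Theta(\zeta)+\log2|\cA|\bigr)}\,.
\end{equation}
\end{proposition}

\noindent{\bf Proof.} {\it Step 1: a reference measure.\/} If $\beta<\infty$
put $b=\beta$. If $\beta=\infty$ let $b\in(0,\infty)$ be arbitrary. Given
$(J,K)$, let $\pi$ be the probability on $\{\pm1\}^{D_L}$ proportional to
$e^{-b\cE_L}$. Define $P$ by drawing $(J,K)$, then a b.c.\ $\omega$ from
$\pi$, and then a configuration $\sigma'$ from $\av{\cdot}_\omega$. At zero
temperature this amounts to warming up the spins on $D_L$ only. Let
$\lambda$ be the law under $P$ of $w'=(J_e\sigma'_e)_{e\in E_L}$. We claim
that $\lambda$ satisfies~(\ref{eq:conc}) for bounded Lipschitz $\Phi$.

Carry out the same construction on the torus $\Lambda_N$, now drawing
$\sigma'$ on the whole torus given its values on $D_L$. Let $p(J,\sigma')$
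be the probability of $\sigma'$ given $J$. Gauge invariance gives
$p(J,\sigma')=p(J^{\sigma'},+)$, where $+$ is the all-plus configuration.
Hence the law of $J^{\sigma'}$ is proportional to $p(w,+)\,\gamma(dw)$. For
$\beta<\infty$,
\[
-\log p(w,+)=-\beta\sum_ew_e+\log\sum_{\sigma''}\exp\Bigl(\beta\sum_ew_e\sigma''_e\Bigr)\,.
\]
This is convex, as observed in~\cite{ALMP26}. For $\beta=\infty$, and apart
from a null set of ties,
\[
-\log p(w,+)=-b\sum_ew_e+\log\sum_\omega
\exp\Bigl(b\max_{\sigma''=\omega\ {\rm on}\ D_L}\ \sum_ew_e\sigma''_e\Bigr)
\]
on the convex cone
\[
\Bigl\{w:\ \sum_ew_e(1-\sigma''_e)\ge0\mbox{ for all $\sigma''$ equal to $1$ on $D_L$}\Bigr\}\,,
\]
and $-\log p(w,+)=+\infty$ off the cone. This function is also convex. In
both cases~(\ref{eq:conc}) holds on the torus.

Restricted to $\Lambda_L$, the torus construction is that of $P$ with
$K_L^N$ in place of $K_L$. Now $K_L^N$ is independent of the couplings in
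$E_L$ and converges in law to $K_L$, while $\pi$ is a bounded continuous
function of $K_L$. So the torus laws of $w'$ converge to $\lambda$, and the
claim follows.

\medskip\noindent
{\it Step 2: relative entropy.\/} Define $Q$ by drawing $(J,K,\zeta)$ from
its actual law and then $\sigma'$ from $\av{\cdot}_\zeta$. Only the law of
the b.c.\ given $(J,K)$ distinguishes $Q$ from $P$. Thus
\begin{equation}
\label{eq:RQP}
R(Q|P)=-\E\log\pi(\zeta)-S(\zeta\,|\,J,K)
\le b\tau-\E\log\pi(\eta)-S(\zeta\,|\,J,K)\,.
\end{equation}
If $\beta<\infty$, then $\pi$ is the conditional law of $\eta=g\zeta$, so
\[
-\E\log\pi(\eta)=S(\eta\,|\,J,K)\le S(\zeta\,|\,J,K)+S(g)\,.
\]
In this case $R(Q|P)\le\Theta(\zeta)$.

If $\beta=\infty$, then $\eta$ maximizes $\pi$. So $-\log\pi(\eta)$ is at
most the entropy of $\pi$, which is at most
$\log2+\sum_{e\in B_L}h(\pi(\omega_e=1))$. For $e\in B_L$ the coupling $J_e$
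enters $\cE_L(\omega)$ only through the term $-J_e\omega_e$. Hence
$\pi(\omega_e=1)=(1+\exp(-2bJ_e-c))^{-1}$, where $c$ is independent of $J_e$
by (K1). Bounding the Gaussian density by its maximum gives
\[
\E\,h\bigl(\pi(\omega_e=1)\bigr)\le
\frac{0.4}{2b}\int_0^1\frac{h(u)}{u(1-u)}\,du\le\frac1b\,,
\]
because the integral equals $2\sum_{j\ge1}j^{-2}<4$. Therefore
\begin{equation}
\label{eq:R0}
R(Q|P)\le\log2+b\tau+|B_L|/b\,.
\end{equation}
The infimum of the right side over $b$ is $\Theta(\zeta)$.

\medskip\noindent
{\it Step 3: conclusion.\/} Let $\Phi_A=\sum_{x\in A}f_x$. Each edge lies in
at most $|\Lambda_k|$ translates of $E_k$. By Cauchy-Schwarz, $\Phi_A$ has
Lipschitz constant at most $s={\rm Lip}(f)\,(a|\Lambda_k|)^{1/2}$. Jensen's
inequality, Step~1 and~(\ref{eq:ent}) now give
\begin{equation}
\label{eq:step3}
\E\max_{A\in\cA}\Bigl|\av{\Phi_A}_\zeta-\int\Phi_A\,d\lambda\Bigr|
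\le s\sqrt{2\bigl(R(Q|P)+\log2|\cA|\bigr)}\,.
\end{equation}
Apply this also to the b.c.\ $\eta$, with the same $b$. The bound of Step~2
for $\eta$ is no larger than that for $\zeta$, and
$\E\av{\Phi_A}_\eta=|A|\bar f$. So, after inserting that bound
in~(\ref{eq:step3}), we may replace $\int\Phi_A\,d\lambda$ by $|A|\bar f$ at
the price of a factor two. The left side then no longer involves $b$, and at
$\beta=\infty$ we take the infimum over $b$. \done

For a single pair, a local observable can test whether a configuration
agrees with $\Gamma$.

\begin{proposition}
\label{prop:pair}
Suppose that the metastate is a single pair. For every finite $U$ of even
size and every $\epsilon>0$ there are $k$ and $c$ such that, for all $L$,
$\zeta$, $\cA$ and $a$ as in Proposition~\ref{prop:local},
\begin{equation}
\label{eq:prop3}
\E\max_{A\in\cA}\sum_{x\in A}
\bigl|\av{\sigma_{U+x}}_\zeta-\av{\sigma_{U+x}}_\Gamma\bigr|
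\le2\epsilon a+c\sqrt{a\bigl(\Theta(\zeta)+\log2|\cA|\bigr)}\,.
\end{equation}
\end{proposition}

\noindent{\bf Proof.} Here $\av{\sigma_U}_\Gamma$ is a function $m(J)$, and
$m(J^g)=g_Um(J)$ almost surely for each fixed $g$. Choose a bounded
Lipschitz function $u$ of finitely many couplings with
$\E|u-m|\le\epsilon/2$. Replace $u(J)$ by the average of $g_Uu(J^g)$ over all
$g$ on a cube containing $U$ and those couplings. This preserves the
approximation, and makes $u(J^g)=g_Uu(J)$ hold identically.

For $\beta<\infty$, let $v(J,\sigma)$ be the Gibbs average of $\sigma_U$ in
$\Lambda_k$, with the restriction of $\sigma$ to $D_k$ as b.c. As
$k\to\infty$ it converges to $\av{\sigma_U}_\alpha=m$, by backward martingale
convergence. For $\beta=\infty$, let $v=\sigma_U$, which equals $m$. Take $k$
so large that $\E|v-m|\le\epsilon/2$, $U\subset\Lambda_{k-1}$, and $u$
depends only on $E_k$.

Since $v(J,\sigma)=\sigma_Uv(J^\sigma,+)$ and $u(J)=\sigma_Uu(J^\sigma)$, we
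have
\[
|v(J,\sigma)-u(J)|=f(J^\sigma)\,,\qquad f(w)=|v(w,+)-u(w)|\,.
\]
This $f$ is a local observable with $\bar f\le\epsilon$. For
$x\in\Lambda_{L-k}$, the translate $v_x$ has the same average as
$\sigma_{U+x}$, both in $\av{\cdot}_\zeta$ and in $\Gamma$. Comparing each
average with the translate $u_x$ gives
\[
\bigl|\av{\sigma_{U+x}}_\zeta-\av{\sigma_{U+x}}_\Gamma\bigr|
\le\av{f_x}_\zeta+\av{f_x}_\Gamma\,.
\]
Finally $\av{f_x}_\Gamma=\E[\av{f_x}_\eta\,|\,J,K]$. Sum over $A$, use
Jensen's inequality, and apply Proposition~\ref{prop:local} to $\zeta$ and
to $\eta$. \done

\noindent{\bf Proof of Theorem~\ref{thm:twist}.} In~(\ref{eq:cost}) let
$L\to\infty$, using~(\ref{eq:Sg}), and then let $r\to\infty$. This
gives~(\ref{eq:tension}), and the same bound for $\cE_L$. In particular,
\begin{equation}
\label{eq:small}
\Theta(\zeta_L)=o(L^{d-1})\quad\mbox{for every twist, if }\Delta=0\,.
\end{equation}
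Now~(\ref{eq:local}) follows from Proposition~\ref{prop:local}, and
(\ref{eq:corr}) follows from Proposition~\ref{prop:pair} on letting
$\epsilon\to0$. \done

\noindent{\bf Proof of Theorem~\ref{thm:states}.} Take the coupling in (i),
and adjoin $K$ according to its conditional law given $(J,\sigma)$. The edge
sets $B_L$ with $2^j\le L<2^{j+1}$ are disjoint. By (i) we can choose one
such $L$ for each $j$ so that the restrictions $\zeta_L$ of $\sigma'$ to
$D_L$ form a twist. Let $\cA_L$ consist of the single set
$A=G\cap\Lambda_{\lfloor L/2\rfloor}$, whose size is of order $L^{d-1}$.

Given $(J,\zeta_L)$, the law of $\sigma'$ in $\Lambda_L$ is
$\av{\cdot}_{\zeta_L}$. By (ii), $\E\av{f_x}_{\zeta_L}=\E f(J^{\sigma'})$ for
all $x\in A$, once $L$ is large. So~(\ref{eq:local}) gives
$\E f(J^{\sigma'})=\bar f$. Local observables determine the law, which
proves the first assertion.

For a single pair, Jensen's inequality and (ii) give, for each $x\in A$,
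\[
\E\,\bigl|\E[\sigma'_U\,|\,J]-\av{\sigma_U}_\Gamma\bigr|
\le\E\,\bigl|\av{\sigma_{U+x}}_{\zeta_L}-\av{\sigma_{U+x}}_\Gamma\bigr|\,.
\]
Average over $x\in A$ and use~(\ref{eq:corr}). \done

\section{Arbitrary Boundary Conditions at Zero Temperature}
\label{sec:zero}

The remaining observation is that, for a single pair of ground states, every
b.c.\ induces a twist on some smaller cube. We use
Proposition~\ref{prop:pair} twice, first on the scale of the volume and then
on the scale of the surface.

\medskip\noindent
{\bf Proof of Theorem~\ref{thm:ground}.} (a) Since
$\cI(\sigma^\xi,\sigma^{\xi'})\subset\cI(\sigma^\xi,\sigma)\cup\cI(\sigma^{\xi'},\sigma)$,
it suffices to compare one ground state with $\sigma$. Let $\xi=\xi(J)$ be
the first b.c., in some fixed order, that maximizes
$\max_A|\cI(\sigma^\xi,\sigma)\cap A|$.

Changing the spins on $D_{3L}$ changes $\cE_{3L}$ by at most twice the sum of
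$|J_e|$ over the edges touching $D_{3L}$. Hence $\Theta(\xi)\le CL^{d-1}$.
Apply Proposition~\ref{prop:pair} in $\Lambda_{3L}$ to the single set
$\Lambda_{3L-k}$, with $U=\{0,{\bf e}_i\}$ for $i=1,\dots,d$. Adding the
edges near the boundary, we obtain
\[
\E\,\#\{e\in E_{3L}:\ \sigma^\xi_e\ne\sigma_e\}\le C\epsilon L^d+c_\epsilon L^{d-1/2}\,.
\]
As $\epsilon$ is arbitrary, the left side is $o(L^d)$. So there is a
deterministic $L'\in[2L,3L)$ for which the restriction $\zeta$ of
$\sigma^\xi$ to $D_{L'}$ has $n(\zeta)=o(L^{d-1})$. These b.c.'s form a
twist, and $\Theta(\zeta)=o(L^{d-1})$ by~(\ref{eq:small}). Inside
$\Lambda_{L'}$ the configuration $\sigma^\xi$ is the ground state for
$\zeta$. Proposition~\ref{prop:pair}, applied in $\Lambda_{L'}$ to $\cA_L$,
now proves (a).

(b) Call $Q_z$ {\it bad\/} if the inequality defining a faceted cube holds
for some $t$-slab and the ground states of some two b.c.'s on
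$(2\ell+1)z+\Lambda_{3\ell}$. An infinite-volume ground state is the ground
state of each cube for its own boundary values, so faceted cubes are bad. By
(a) and Markov's inequality, the probability $\delta_\ell$ that a cube is bad
tends to zero as $\ell\to\infty$.

Divide the cubes into $3^d$ classes according to $z$ modulo 3. Within a
class the bad events depend on disjoint sets of couplings, and so are
independent. If $\epsilon\nu$ out of $\nu$ given cubes are bad, then one
class contains at least $3^{-d}\epsilon\nu$ of the bad ones. This has
probability at most $2^\nu\delta_\ell^{\,3^{-d}\epsilon\nu}$. There are at
most $C^\nu$ connected sets of $\nu$ cubes containing $Q_0$. For large
$\ell$ the product of these two bounds is at most $e^{-\nu}$.

(c) Fix $t\ge1$ and $\epsilon>0$, and take $\ell\ge t$ as in (b). Regard the
$Q_z$ as closed cubes of side $2\ell+1$ tiling ${\bf R}^d$. Let $L\ge\ell$,
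and let $\Sigma$ be a $t$-slab meeting $\Lambda_L$. The cubes that meet the
convex set $\Sigma\cap[-L,L]^d$ form a connected family. By comparison of
volumes, it has at most $\nu=\lceil C(L/\ell)^{d-1}\rceil$ members. Enlarge
it to a connected family of exactly $\nu$ cubes.

By (b) and translation invariance, the probability that some connected
family of $\nu$ cubes meeting $\Lambda_L$ has at least $\epsilon\nu$ faceted
members is at most $|\Lambda_L|e^{-\nu}$. This is summable in $L$ because
$d\ge2$. Almost surely, then, no such family exists for large $L$. A
$t$-slab contains at most $Ct\ell^{d-1}$ sites of any one cube. So for large
$L$, simultaneously for all $\sigma'$, $\sigma''$ and $\Sigma$,
\[
|\cI(\sigma',\sigma'')\cap\Sigma\cap\Lambda_L|
\le\nu\,\epsilon\ell^{d-1}+\epsilon\nu\,Ct\ell^{d-1}\le Ct\epsilon L^{d-1}\,.
\]
Let $t$ and $1/\epsilon$ run through the positive integers. \done

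\section{What Remains Open?}
\label{sec:open}

We have not determined whether $\Delta$ vanishes, or whether the metastate
is a single pair, in any given dimension. Like the criterion
of~\cite{NS05}, our theorems say what follows from the values of the global
variables. When $\Delta>0$ we have only the upper bound~(\ref{eq:tension}).
A matching lower bound would make positive surface tension equivalent to
the mixing of incongruent states within $\Gamma$.

At positive temperature we assumed that the competing b.c.\ is a twist, or
that the competing state can be coupled to $\Gamma$ with a zero-density
interface. We do not know whether a single-pair metastate makes this
automatic, as it does at zero temperature.

Finally, a zero-density wall could have no surface tension and wander so
much that it meets every slab sparsely. A pinned fractal wall might behave
in this way, and our arguments do not exclude it. For a single pair of
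ground states, Theorem~\ref{thm:ground} shows that any additional ground
state would have to be separated from that pair by a rough wall. The rigid
walls of the ferromagnet cannot occur.

\end{document}
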